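\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\sst}{\mathrm{ss}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The Verlinde formula for Higgs bundles by adding poles]{The Verlinde formula for Higgs bundles\\ by adding poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
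We give a short proof of the Verlinde formula for the moduli space and the moduli stack of $G$-Higgs bundles, for every simple simply-connected $G$, every genus $g>1$ and every positive level. As in the earlier proofs, the index formula of Teleman and Woodward reduces the problem to a vanishing theorem. We prove that theorem without Lie algebra cohomology. Inclusion-exclusion lets us give the Higgs field as many poles as we like. With many poles the unstable locus has large codimension and the semi-stable locus is smooth, so Kawamata-Viehweg vanishing applies.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simple, simply-connected complex algebraic group $G$, and a smooth connected projective curve $\Sigma$ of genus $g>1$ with canonical bundle $K$. Write $\fM$ for the stack of $G$-bundles on $\Sigma$ and $M$ for the moduli space of semi-stable ones. The Picard group of $\fM$ is freely generated by the determinant bundle $\fL$, and a positive power of $\fL$ descends to an ample bundle on $M$ \cite{KNR,LS,So}. We keep the letter $\fL$ for its pullbacks. On a moduli space, $L^k$ denotes the direct image of $\fL^k$ from the semi-stable stack. This is the usual line bundle of level $k$ when $\fL^k$ descends, but we do not assume that it does.

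Choose a maximal torus $T$, with Lie algebra $\ft\subset\fg$, Weyl group $W$ and dual torus $T^*$. Let $h$ be the dual Coxeter number and $\rho$ the half-sum of the positive roots. As in \cite{TW}, we give the basic form the sign that makes it positive on the compact form of $\fg$,
$$\langle\xi,\eta\rangle=-\tfrac{1}{2h}\Tr_\fg(\ad\xi\,\ad\eta).$$
The form $(k+h)\langle\cdot,\cdot\rangle$ induces an isogeny $\chi:T\to T^*$. Put $F=\ker\chi$, and let $F_\rho^\reg$ be the set of regular points of $\chi^{-1}(e^{2\pi i\rho})$. The classical Verlinde formula \cite{TUY,BL,KNR,F2} reads
$$\dim H^0(M,L^k)=\sum_{f\in F^\reg_\rho/W}\theta(f)^{1-g},\qquad
\theta=\frac1{|F|}\prod_\alpha(1-e^\alpha),$$
where $\alpha$ runs over all roots.

Now let $\fM_H$ be the stack of $G$-Higgs bundles and $M_H$ the moduli space of semi-stable ones. Scaling the Higgs field grades their spaces of sections, and $\dim_t$ denotes the generating series of the dimensions of the graded pieces. Set
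$$\chi_t=\chi\prod_{\alpha>0}\left(\frac{1-te^\alpha}{1-te^{-\alpha}}\right)^{\alpha},\qquad
\delta_t={\det}_\fg(1-t\Ad)=(1-t)^{\rk G}\prod_\alpha(1-te^\alpha).$$
Each point of $F^\reg_\rho$ deforms to a unique power series solution of $\chi_t=e^{2\pi i\rho}$, and these solutions form the set $F^\reg_{\rho,t}$. Let $H_t^\dagger$ be the Hessian of
$$\xi\mapsto\tfrac12(k+h)\langle\xi,\xi\rangle-\Tr_\fg\mathrm{Li}_2(te^\xi),$$
made into an endomorphism of $\ft$ by means of $(k+h)\langle\cdot,\cdot\rangle$. Finally put $\theta_t=\theta\,\delta_t/\det H_t^\dagger$.

\begin{thm}[Andersen-Gukov-Pei, Halpern-Leistner, Teleman]\label{main}
For every $g>1$ and $k\ge1$,
\begin{equation}\label{formula}
\dim_tH^0(M_H,L^k)=\dim_tH^0(\fM_H,\fL^k)=\sum_{f\in F^\reg_{\rho,t}/W}\theta_t(f)^{1-g}.
\end{equation}
\end{thm}

This is Theorem 2 of \cite{AGP}. The statement there also admits $k=0$, but at that level the formula is false; Section \ref{exceptional} gives the correct value. The parabolic and $R$-twisted variants of \cite{AGP} are not treated here.

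Gukov and Pei \cite{GP} predicted the formula, and it was proved in \cite{AGP} and \cite{HL}. For residue formulas for the parabolic Euler characteristics in ranks two and three, see \cite{Tr}. Both proofs observe that the right side of \eqref{formula} is an index, by the theorem of Teleman and Woodward \cite{TW}, and we do the same. The hard step is the vanishing of higher cohomology. In \cite{AGP}, and in Teleman's appendix to \cite{HL}, it rests on Borel-Weil-Bott theory for $\fM$ \cite{Te} and on the loop algebra cohomology computed by Fishel, Grojnowski and Teleman \cite{FGT}. To pass from the stack to the space, \cite{HL} also uses derived $\Theta$-stratifications.

Our proof uses none of these three theories. It rests on two elementary observations. First, a monomial of degree $n$ cannot involve $n+1$ disjoint sets of variables. It follows that the functions of degree $n$ in a holomorphic Higgs field are resolved by functions of Higgs fields with many poles (Proposition \ref{resolution}). Second, a Higgs field with many poles rarely preserves a subbundle of non-negative degree, because each residue imposes a condition (Proposition \ref{codim}). Together these move the problem to a moduli space with rational singularities and trivial canonical class.

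Several ingredients have precedents. The first observation is the vanishing of a cross-effect of a polynomial functor \cite{EM}. Its closest relative in this subject is the reduction to symmetric powers of the curve in Teleman's appendix: in that language, our resolution comes from $n+1$ divisors in $\mathrm{Sym}^n\Sigma$ with empty intersection. Adding poles to improve the geometry of the Hitchin system is familiar from \cite{Ng,MS}. The last step, Proposition \ref{kodaira}, follows the classical argument for $M$ \cite{KN}, and we claim no novelty for it.

Section \ref{TWsection} states the index formula. Section \ref{poles} studies Higgs bundles with poles, and Section \ref{proof} deduces Theorem \ref{main}. One step needs a separate argument for $\SL(2,\bbC)$ in genus two, which is given in Section \ref{exceptional}.

\section{The index formula of Teleman and Woodward}\label{TWsection}

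Let $E$ be the universal bundle on $\fM\times\Sigma$ and $\pi$ the projection to $\fM$. For a representation $U$ of $G$ and a point $x\in\Sigma$, let $E_xU$ be the associated vector bundle on $\fM\times\{x\}$. The tangent and cotangent complexes of $\fM$ are
$$T_\fM=R\pi_*(\ad E)[1],\qquad \Omega=R\pi_*(\ad E\otimes K).$$
We write $\Ind$ for the Euler characteristic of coherent cohomology over $\fM$.

\begin{thm}[Teleman and Woodward]\label{TW}
Let $k\ge0$ and $\mathcal U=E_{x_1}U_1\otimes\dots\otimes E_{x_m}U_m$. Each complex $\Lambda^b\Omega\otimes\mathcal U\otimes\fL^k$ has finite-dimensional total cohomology, and
$$\sum_{b\ge0}(-t)^b\Ind\big(\Lambda^b\Omega\otimes\mathcal U\otimes\fL^k\big)
=\sum_{f\in F^\reg_{\rho,t}/W}\left(\frac{\theta_t(f)}{\delta_t(f)^2}\right)^{1-g}\prod_{j=1}^m\Tr_{U_j}(f).$$
\end{thm}

For coinciding points this is \cite[Theorem 6.4]{TW}. Finiteness, and the independence of the index from the position of the points, follow from \cite[Lemma 1.5]{TW}.

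\section{Higgs bundles with poles}\label{poles}

For a finite set $D\subset\Sigma$, let $\fM_D$ be the stack of pairs $(E,\Phi)$ with
$$\Phi\in H^0(\Sigma,V\otimes K(D)),\qquad V=\ad E.$$
Thus $\fM_\emptyset=\fM_H$. The projection $p:\fM_D\to\fM$ is affine, and the algebra $\cS_D=p_*\cO=\bigoplus_n\cS_D^n$ is graded by the degree in $\Phi$, which we call the weight. For $D=\emptyset$ we write simply $\cS^n$. A subbundle of $V$ is called invariant if $\ad\Phi$ preserves it.

We use the following standard facts.

\begin{enumerate}
\item[(A)] Let $d_i$ be the degrees of the basic invariant polynomials on $\fg$. The Hitchin base $A_G=\bigoplus_iH^0(K^{d_i})$, and every fibre of the Hitchin map $\fM_H\to A_G$, have pure dimension $(g-1)\dim G=\dim\fM$ \cite[Corollary 9]{Gi}.

\item[(B)] A pair $(E,\Phi)$ is semi-stable if and only if $V$ has no invariant subbundle of positive degree. The open substack $\fM_D^\sst$ of such pairs is the quotient stack of a quasi-projective scheme by a reductive group. It has a good quotient $q:\fM_D^\sst\to M_D$, and $M_D$ is projective over an affine space. See \cite[\S2.8]{Sch}, \cite[\S2]{FZ} and \cite[\S6]{AHH}.

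\item[(C)] A good quotient of a smooth variety by a reductive group is normal and has rational singularities \cite{Bo}.

\item[(D)] Let $X$ be a normal variety, projective over an affine variety, with rational singularities and $K_X\sim0$. Let $B$ be a Weil divisor with a positive multiple that is Cartier and ample. Then $H^i(X,\cO(B))=0$ for $i>0$. This is Kawamata-Viehweg vanishing \cite[Theorem 1-2-5]{KMM}, since such an $X$ has canonical singularities \cite[Corollary 5.24]{KM}.

\item[(E)] Removing a closed substack of codimension at least $c$ from a Cohen-Macaulay stack does not change the cohomology of a line bundle in degrees $\le c-2$. Indeed, the local cohomology sheaves vanish in degrees below $c$.
\end{enumerate}

\begin{lemma}\label{lci}
The stack $\fM_D$ is a local complete intersection of pure dimension $(2g-2+|D|)\dim G$. Moreover, the symmetric power $S^nT_\fM$ is quasi-isomorphic to $\cS^n$.
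\end{lemma}

\begin{proof}
Locally on $\fM$, represent $R\pi_*(V\otimes K(D))$ by a map of vector bundles $\cP^0\to\cP^1$. Then $\fM_D$ is cut out in the total space of $\cP^0$ by $\rk\cP^1$ equations. By Riemann-Roch, every component has at least the stated dimension. For $D=\emptyset$, equality holds by (A). In general, a component is stable under scaling $\Phi$, so it meets $\fM_H$. Since $\fM_H$ is cut out in $\fM_D$ by the $|D|\dim G$ coordinates of the residues, equality holds again.

The equations therefore form a regular sequence, and their Koszul complex resolves $\cS_D$. For $D=\emptyset$, Serre duality identifies $T_\fM$ with $(\cP^1)^*\to(\cP^0)^*$, so the weight $n$ part of the Koszul complex is $S^nT_\fM$.
\end{proof}

\begin{prop}\label{resolution}
Let $D_1,\dots,D_{n+1}$ be disjoint finite subsets of $\Sigma$. For $I\subset\{1,\dots,n+1\}$ put $D_I=\bigcup_{j\in I}D_j$. Restriction of functions, with alternating signs, gives an exact sequence of sheaves on $\fM$,
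\begin{equation}\label{cube}
0\to\bigoplus_{|I|=n+1}\cS^n_{D_I}\to\dots\to\bigoplus_{|I|=2}\cS^n_{D_I}\to\bigoplus_{|I|=1}\cS^n_{D_I}\to\cS^n\to0.
\end{equation}
\end{prop}

\begin{proof}
Let $D$ be the union of all the $D_j$. Tensor products of complexes are taken over $\cS_D$. On $\fM_D$, the residues along $D_j$ form a section $\sigma_j$ of $p^*Q_j$, where $Q_j=\bigoplus_{x\in D_j}E_x\fg$. This section is linear in $\Phi$. Its Koszul complex $\cK_j$, with terms $\Lambda^aQ_j^*\otimes_{\cO_\fM}\cS_D$, is therefore graded once we give $Q_j^*$ weight one.

The common zero locus of the $\sigma_j$ with $j\notin I$ is $\fM_{D_I}$. By Lemma \ref{lci} it has the expected codimension in the Cohen-Macaulay stack $\fM_D$. Hence $\bigotimes_{j\notin I}\cK_j$ resolves $\cS_{D_I}$, compatibly with restriction. Up to a shift, \eqref{cube} is thus quasi-isomorphic to the weight $n$ part of
$$\bigotimes_{j=1}^{n+1}\mathrm{Cone}(\cS_D\to\cK_j)\ \simeq\ \bigotimes_{j=1}^{n+1}\cK_j/\cS_D .$$
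Each $\cK_j/\cS_D$ is a bounded complex of locally free modules generated in weights $\ge1$. A product of $n+1$ of them is zero in weight $n$.
\end{proof}

Let $\fM_D^\circ\subset\fM_D^\sst$ be the open substack on which the Higgs vector bundle $(V,\ad\Phi)$ is stable. This means that no subbundle $0\ne V'\subsetneq V$ of degree $\ge0$ is invariant.

\begin{prop}\label{codim}
Fix $c\ge1$, and let $\fU\subset\fM$ be the open substack where $h^0(V)<c$. If $|D|$ is large enough, then $p^{-1}(\fU)$ is a vector bundle over $\fU$, and the complements of
$$\fU\subset\fM,\qquad p^{-1}(\fU)\subset\fM_D,\qquad \fM_D^\circ\subset\fM_D$$
all have codimension at least $c$.
\end{prop}

\begin{proof}
Stratify $\fM$ by the values of $m=h^0(V)$ and $m'=h^0(V(-D))$. By Riemann-Roch and Serre duality, the fibre of $p$ has dimension $(g-1+|D|)\dim G+m'$. Lemma \ref{lci} for $D=\emptyset$ shows that a stratum has codimension at least $m$ in $\fM$. This settles the first complement. It also shows that the preimage of the stratum has codimension at least $m-m'$ in $\fM_D$.

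Suppose $m'>0$. The multiplication $H^0(\cO(D))\otimes H^0(V(-D))\to H^0(V)$ kills no non-zero pure tensor. Its projectivized kernel therefore misses the Segre variety, which gives
$$m-m'\ \ge\ h^0(\cO(D))-1\ \ge\ |D|-g .$$
Take $|D|\ge c+g$. Then $m-m'\ge c$ everywhere outside $\fU$, which settles the second complement. On $\fU$ we get $m'=0$, that is $H^1(V\otimes K(D))=0$. So $p^{-1}(\fU)$ is a vector bundle.

Now let $E\in\fU$. By Riemann-Roch, every subbundle of $V$ has degree less than $c+(g-1)\dim G$. The bundles $V$ thus form a bounded family, and their subbundles of degree $\ge0$ lie in finitely many relative Quot schemes. Hence for each $E\in\fU$ these subbundles depend on at most $b$ parameters, with $b$ independent of $E$ and $D$.

Write $D=D'\sqcup\{x_1,\dots,x_r\}$ with $|D'|=c+g$. Since $H^1(V\otimes K(D'))=0$, the residues of $\Phi$ at $x_1,\dots,x_r$ can be prescribed freely. As $\fg$ is simple, preserving a given subbundle $0\ne V'\subsetneq V$ imposes a non-trivial linear condition on each of these residues. So in every fibre over $\fU$, the complement of $\fM_D^\circ$ has codimension at least $r-b$. This is at least $c$ when $|D|\ge2c+g+b$.
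\end{proof}

\begin{prop}\label{kodaira}
If $|D|$ is large enough, then a positive power of $\fL$ descends to an ample line bundle on $M_D$, and
$$H^i(\fM_D^\sst,\fL^k)=0\qquad\text{for all } i,k>0.$$
\end{prop}

\begin{proof}
Take $D\ne\emptyset$ as in Proposition \ref{codim} with $c=2$. We check the hypotheses of (D) for $M_D$.

\emph{Singularities.} Deformations of $(E,\Phi)$ are governed by the complex
\begin{equation}\label{defcx}
\ad\Phi:V\to V\otimes K(D),
\end{equation}
see \cite{BR}. By Serre duality, the obstruction space is dual to
\begin{equation}\label{obs}
\{\psi\in H^0(V(-D)):[\Phi,\psi]=0\}.
\end{equation}
A non-zero $\psi$ spans an invariant line subbundle of degree at least $|D|>0$. So $\fM_D^\sst$ is smooth (compare \cite[Proposition 5.5]{FH}). By (C), $M_D$ is normal with rational singularities.

\emph{Ampleness.} Outside codimension two, $\fM_D^\sst$ agrees with a vector bundle over $\fU$, and $\fU$ agrees with $\fM$. All these stacks are smooth. Hence $\fM_D^\sst$ is irreducible and its Picard group is generated by $\fL$. An ample bundle on $M_D$ therefore pulls back to some $\fL^e$. Restricting to the closed subvariety $M=\{\Phi=0\}$ shows that $e>0$.

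\emph{The map $q$ outside codimension two.} Let $y\in\fM_D^\circ$. By stability, an automorphism of $y$ acts on $V$ by a scalar. It preserves the bracket, so the scalar is $1$. Thus $\mathrm{Aut}(y)$ is the centre $Z$ of $G$.

Suppose $y'\in\fM_D^\sst$ lies in the closure of $y$. Semicontinuity gives a non-zero map from the adjoint Higgs bundle of $y$ to that of $y'$. The first is stable and the second is semi-stable, of the same rank and degree, so the map is an isomorphism. Then $y'$ has finite automorphism group too, which forces $y'=y$. So the orbit $y$ is closed.

The group $Z$ acts trivially on \eqref{defcx}. By Luna's slice theorem, \'etale locally at $q(y)$ the map $q$ is the projection $Y\times BZ\to Y$, with $Y$ smooth. Thus $\fM_D^\circ$ is the full preimage of a smooth open set $M_D^\circ$, over which it is a $Z$-gerbe. The complement of $M_D^\circ$ contains no divisor: a divisor in the normal variety $M_D$ is generically Cartier and $q$ is onto, so its preimage would have codimension one.

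\emph{The canonical class.} By \eqref{defcx}, the canonical bundle of $M_D^\circ$ pulls back to
$$\det R\pi_*V\otimes\det R\pi_*(V\otimes K(D))^{-1}.$$
Twisting $V$ by a point $x$ multiplies the determinant of cohomology by $\det E_x\fg$, which is trivial. So this line bundle is trivial. Since $q_*\cO=\cO$, we get $K_{M_D}\sim0$.

\emph{The sheaf $L^k$.} The group $Z$ acts on $\fL$ by a character, which is constant over the connected stack $\fM$. At the trivial bundle this character extends to $G$, so it is trivial. Hence $L^k=q_*\fL^k$ is a line bundle over $M_D^\circ$. By (E), $L^k$ is the direct image of its restriction to $M_D^\circ$. So $L^k=\cO(B)$ for a Weil divisor $B$, and $eB$ is Cartier and ample. Because $q$ is a good quotient, $H^i(\fM_D^\sst,\fL^k)=H^i(M_D,\cO(B))$, and this vanishes for $i>0$ by (D).
\end{proof}

\section{Proof of the Verlinde formula}\label{proof}

The weight $n$ part of $H^0(\fM_H,\fL^k)$ is $H^0(\fM,\cS^n\otimes\fL^k)$. We first compute the index of this sheaf, as in \cite{AGP,HL}.

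\begin{thm}\label{index}
For $k\ge0$, the sheaves $\cS^n\otimes\fL^k$ have finite-dimensional total cohomology, and
$$\sum_{n\ge0}t^n\Ind(\cS^n\otimes\fL^k)=\sum_{f\in F^\reg_{\rho,t}/W}\theta_t(f)^{1-g}.$$
\end{thm}

\begin{proof}
Choose a holomorphic one-form with simple zeros $x_1,\dots,x_{2g-2}$, and put $Q=\bigoplus_jE_{x_j}\fg$. Multiplication by the form embeds $V$ in $V\otimes K$ and gives an exact triangle $Q\to T_\fM\to\Omega[1]$. So $\cS^n\simeq S^nT_\fM$ has a finite filtration with graded pieces $S^aQ\otimes\Lambda^b\Omega[b]$, where $a+b=n$. Apply Theorem \ref{TW}. Each point $x_j$ contributes the factor $\sum_at^a\Tr_{S^a\fg}=\delta_t^{-1}$, and
$$(\theta_t/\delta_t^2)^{1-g}\,\delta_t^{-(2g-2)}=\theta_t^{1-g}.\qedhere$$
\end{proof}

\begin{thm}\label{vanishing}
For all $i,k>0$ and $n\ge0$ we have $H^i(\fM,\cS^n\otimes\fL^k)=0$.
\end{thm}

\begin{proof}
Choose disjoint sets $D_1,\dots,D_{n+1}$ so large that Proposition \ref{kodaira}, and Proposition \ref{codim} with $c=i+n+2$, apply to $D_I$ for every $I\ne\emptyset$. For $0<j\le i+n$, Lemma \ref{lci} and (E) give
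$$H^j(\fM_{D_I},\fL^k)=H^j(\fM^\sst_{D_I},\fL^k)=0.$$
Since $p$ is affine, $H^j(\fM,\cS^n_{D_I}\otimes\fL^k)$ is a direct summand of this group, so it vanishes too. Thus \eqref{cube}, tensored with $\fL^k$, is a left resolution of $\cS^n\otimes\fL^k$ of length $n$ whose terms have no cohomology in degrees $i,\dots,i+n$. The claim follows.
\end{proof}

Theorems \ref{index} and \ref{vanishing} prove \eqref{formula} for the stack. The next proposition carries it to the moduli space and completes the proof of Theorem \ref{main}.

\begin{prop}\label{space}
For $k\ge1$, restriction is an isomorphism of graded vector spaces
$$H^0(\fM_H,\fL^k)\to H^0(\fM_H^\sst,\fL^k)=H^0(M_H,L^k).$$
\end{prop}

\begin{proof}
An unstable Higgs bundle reduces, together with its Higgs field, to a maximal parabolic subgroup $P$. Let $G'$ be the Levi quotient of $P$. The invariant polynomials of $\fg$ take the same values on $\Phi$ as on the induced $G'$-Higgs field. So the Hitchin map sends the unstable locus into the images of finitely many maps $A_{G'}\to A_G$. Exactly one basic invariant of $G'$ is linear, so Riemann-Roch gives $\dim A_{G'}=(g-1)\dim G'+1$. By (A), the part of the unstable locus coming from $P$ has codimension at least
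$$(g-1)(\dim G-\dim G')-1=2(g-1)\dim(G/P)-1 .$$
This is at least $3$ unless $g=2$ and $G=\SL(2,\bbC)$. Outside that case, Lemma \ref{lci} and (E) finish the proof. The remaining case is treated in the next section.
\end{proof}

\section{Exceptional cases}\label{exceptional}

For $G=\SL(2,\bbC)$ and $g=2$, we view $E$ as a vector bundle of rank two. Here $\dim\fM_H=6$, and a codimension argument cannot suffice. Indeed, if $E=\ell\oplus\ell^{-1}$ with $\deg\ell\ge2$, then every Higgs field preserves $\ell$. These unstable pairs form substacks of dimension $2+h^0(V\otimes K)-h^0(V)=5$. Adding poles settles this case as well.

\begin{proof}[Proof of Proposition \ref{space} for $\SL(2,\bbC)$ in genus two]
We first show that $\fM_H$ is normal. By \eqref{obs}, at a singular point there is a non-zero $\psi\in H^0(V)$ commuting with $\Phi$. The locus $\det\Phi=0$ has codimension three by (A). Off this locus $\psi$ is generically proportional to $\Phi$, so the constant $\det\psi$ is non-zero. The eigenspaces of $\psi$ then split $(E,\Phi)$ as $(\ell,\omega)\oplus(\ell^{-1},-\omega)$, with $\omega\in H^0(K)$. For each value of $\deg\ell$ such pairs depend on four parameters. So the local complete intersection $\fM_H$ is smooth outside codimension two, and hence normal. It is connected, because scaling contracts it to $\fM$, and so it is irreducible. In particular, restriction is injective.

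Let $s\in H^0(\fM_H^\sst,\fL^k)$, and take $D$ as in Propositions \ref{codim} and \ref{kodaira}, with $c=2$. The scheme $M_H$ is closed in $M_D$, which is projective over an affine space. By Serre vanishing, some power $s^N$ extends to $M_D$. By (E) it then extends from $\fM_D^\sst$ to $\fM_D$, and is therefore regular on $\fM_H$. As $\fM_H$ is normal, $s$ itself is regular there.
\end{proof}

Finally we explain why $k=0$ must be excluded. For $G=\SL(2,\bbC)$ and $k=0$, the sum in \eqref{formula} has the single term $f=\mathrm{diag}(i,-i)$. There $\theta=1$, $\delta_t=(1-t)(1+t)^2$ and $\det H_t^\dagger=(1-t)/(1+t)$. The sum is thus $(1+t)^{3-3g}$, as computed in \cite[Appendix B]{AGP}. This series has negative coefficients, so it is an index but not a graded dimension. For any $G$, the regular functions on $M_H$ are those pulled back from the Hitchin base (see \cite{F1} and \cite[\S2.2]{BD}), and the correct value is
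$$\dim_tH^0(M_H,\cO)=\prod_i(1-t^{d_i})^{-(2d_i-1)(g-1)}.$$

\end{document}
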